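\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\RR{{\mathcal R}}
\def\BB{{\mathcal B}}
\def\DD{{\mathcal D}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\II{{\mathcal I}}
\def\NN{{\mathcal N}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\cp{\mathrm{Cap}}

\title{\Large\bf On absolute continuity and singularity of ranges of subordinate Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a subordinate Brownian motion in $\R^d$, and let $\wt X$ be the sum of $X$ and an independent subordinate Brownian motion of lower order. Under weak scaling conditions, we give an integral test which decides whether the ranges of $X$ and $\wt X$, viewed as random compact sets, have equivalent or mutually singular laws. When points are polar, it agrees with the classical test for the laws of the paths. When points are hit it is strictly weaker, so that processes with singular laws can have equivalent ranges. For an isotropic $\alpha$-stable process perturbed by a $\beta$-stable one, the ranges are equivalent if and only if $\beta<\alpha/2+(\alpha-d)^+$.
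\end{abstract}

\section{Introduction}

Let $X$ and $\wt X$ be symmetric pure jump L\'evy processes in $\R^d$ with strictly positive L\'evy densities $j$ and $\wt j=(1+F)j$. By a theorem going back to Skorokhod, cf.~\cite[Theorem 33.1]{Sa}, their laws on the time interval $[0,1]$ are equivalent if and only if
\begin{equation}\label{e:Sk}
\int_{\R^d}\Big(\sqrt{\wt j(x)}-\sqrt{j(x)}\Big)^2dx<\infty .
\end{equation}
For $F$ bounded away from $-1$ and $\infty$, this says that the additive functional $\sum_{s\le1}F^2(X_s-X_{s-})$ is finite, and $\wt X$ is then a purely discontinuous Girsanov transform of $X$. Schilling and Vondra\v cek \cite{SV} and Vondra\v cek and Wagner \cite{VW} showed that the same functional governs absolute continuity and relative entropy for state dependent $F$ and an infinite time horizon.

These criteria assume that every jump is observed. In this paper we observe only the \emph{range}
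$$
\RR:=\RR_1,\qquad \RR_t:=\overline{\{X_s:0\le s\le t\}},
$$
as a random element of the space of compact sets with the Hausdorff metric. Thus the clock, the order of the visits and the jumps are all forgotten. Condition \eqref{e:Sk} is still sufficient for equivalence, and this is how one transfers almost sure properties from one process to another, see e.g.~\cite{HK}. Our goal is to find the condition which is necessary and sufficient.

Let $W$ be a Brownian motion in $\R^d$ with generator $\Delta$, and let $S$ be an independent subordinator with Laplace exponent $\phi$ and L\'evy measure $\mu$. Then $X_t=W(S_t)$ has the characteristic exponent $\psi(\xi)=\phi(|\xi|^2)$. All Bernstein functions below vanish at $0$ and have no drift. As in \cite{VW}, we impose the global scaling condition
\begin{equation}\label{e:H}
a_1\lambda^{\delta_1}\le\frac{\phi(\lambda x)}{\phi(x)}\le a_2\lambda^{\delta_2},\qquad \lambda\ge1,\ x>0,
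\end{equation}
where $a_1,a_2>0$ and $0<\delta_1\le\delta_2<1$, and we write $\Phi(r)=1/\phi(r^{-2})$. Objects associated with a second Laplace exponent $\wt\phi$ carry a tilde. Our main result is the following.

\begin{thm}\label{t:main}
Let $\phi$ be a complete Bernstein function satisfying \eqref{e:H}. Let $\wt\phi=\phi+\chi$, where $\chi$ is a Bernstein function with $\chi(\lambda)/\phi(\lambda)\to0$ as $\lambda\to\infty$.
\begin{itemize}
\item[(a)] Suppose that $\delta_2<d/2$. If
\begin{equation}\label{e:testa}
\int_1^\infty\Big(\frac{\chi(\lambda)}{\phi(\lambda)}\Big)^2\phi(\lambda)\,\frac{d\lambda}{\lambda}<\infty ,
\end{equation}
then the laws of $X$ and $\wt X$ on $[0,1]$, and hence those of $\RR$ and $\wt\RR$, are equivalent. Otherwise the laws of $\RR$ and $\wt\RR$ are mutually singular.
\item[(b)] Suppose that $d=1$ and $\delta_1>1/2$. If
\begin{equation}\label{e:testb}
\int_1^\infty\Big(\frac{\chi(\lambda)}{\phi(\lambda)}\Big)^2\frac{\lambda}{\phi(\lambda)}\,\frac{d\lambda}{\lambda}<\infty ,
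\end{equation}
then the laws of $\RR$ and $\wt\RR$ are equivalent. Otherwise they are mutually singular.
\end{itemize}
\end{thm}

Part (a) is the setting of \cite{VW}. There the range detects every perturbation that the path does. In part (b) the weight $\phi$ is replaced by the smaller conjugate function $\lambda/\phi(\lambda)$. Heuristically, at $\lambda=r^{-2}$ the first weight counts the boxes of size $r$ visited by the path, and the second counts those which meet the \emph{boundary} of the range. For stable processes the answer is complete in all dimensions.

\begin{thm}\label{t:stable}
Let $d\ge1$ and $0<\beta<\alpha<2$. Let $X$ be an isotropic $\alpha$-stable process in $\R^d$, and let $\wt X$ be its sum with an independent isotropic $\beta$-stable process. The laws of $\RR$ and $\wt\RR$ are equivalent if
$$
\beta<\frac\alpha2+(\alpha-d)^+ ,
$$
and mutually singular otherwise.
\end{thm}

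By \eqref{e:Sk}, the laws of the paths are equivalent only for $\beta<\alpha/2$. Hence for $d=1$ and $\alpha/2\le\beta<3\alpha/2-1$ there is no Girsanov transform from $X$ to $\wt X$, and yet their ranges have exactly the same almost sure properties. For $\alpha-1/2\le\beta<3\alpha/2-1$, even the occupation measures have singular laws (Proposition \ref{p:occ}), while their supports have equivalent laws.

The equivalence in Theorem \ref{t:main}(b) follows from a result which allows perturbations of either sign. Write $\overline\mu(s)=\mu(s,\infty)$.

\begin{thm}\label{t:tails}
Let $d=1$, let $\phi$ be a complete Bernstein function satisfying \eqref{e:H} with $\delta_1>1/2$, and let $\wt\phi$ be a Bernstein function with L\'evy measure $\wt\mu$. Put
$$
f_k=\sup\big\{|\wt\mu(s,\infty)/\overline\mu(s)-1|:\ 2^{-k-1}\le s\le2^{-k}\big\}.
$$
If $\sum_{k\ge0}f_k^2\,2^k/\phi(2^k)<\infty$, then the laws of $\RR$ and $\wt\RR$ are equivalent.
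\end{thm}

The closest earlier results known to us concern reconstruction and singularity. Pemantle, Peres, Pitman and Yor \cite{PPPY} recover the Brownian range from a projected occupation measure. Troscheit \cite{Tr} proves that planar Brownian images of certain self-similar sets have singular laws, by recovering the occupation measure from the image and computing correlation integrals. Our proof of Theorem \ref{t:main}(a) has the same two steps, but it has to work at the scale of the fluctuations. The boundary of the range of stable random walks is studied in \cite{DGK}. We know of no earlier equivalence theorem for ranges of such processes beyond \eqref{e:Sk}.

The main new ingredient is an algorithm which determines $\RR$ exactly, while reading the L\'evy--Ciesielski coefficients of $W$ only near the boundary of $\RR$. It rests on the fact, proved in Section \ref{s:robust}, that most points of $\RR$ remain covered under \emph{all} small H\"older perturbations of $W$. The renormalization used there is inspired by the work of Moreira and Yoccoz \cite{MY} on stable intersections. The idea of exploiting an algorithm which reads few variables comes from Schramm and Steif \cite{SS}. Theorem \ref{t:tails} is proved in Section \ref{s:tails}, and the two parts of Theorem \ref{t:main} in Sections \ref{s:a} and \ref{s:b}. We do not treat state dependent perturbations, nor the case $d=1$, $\delta_1\le1/2\le\delta_2$, apart from the Cauchy process.

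We end the introduction with some standard facts. The letters $c,C$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Every Bernstein function satisfies $\phi(\lambda x)\le\lambda\phi(x)$ for $\lambda\ge1$, and $\int(1\wedge s/v)\mu(ds)\asymp\phi(1/v)$. Consequently $\overline\mu(s)\le C\phi(1/s)$ and $j(r)\le Cr^{-d}\phi(r^{-2})$. If $\phi$ is complete and satisfies \eqref{e:H}, then $\mu$ has a decreasing density and, cf.~\cite{KSV},
\begin{equation}\label{e:mu}
\overline\mu(s)\asymp s\,\frac{\mu(ds)}{ds}\asymp\phi(1/s),\qquad j(r)\asymp r^{-d}\Phi(r)^{-1}.
\end{equation}
If $\mu$ and $\wt\mu$ differ by a finite measure, then $j-\wt j\in L^1$, so \eqref{e:Sk} holds. In proving Theorems \ref{t:main} and \ref{t:stable} we may therefore remove the jumps larger than $1$ from the subordinator with exponent $\chi$. This changes $\chi$ by a bounded function and does not affect \eqref{e:testa} or \eqref{e:testb}. \emph{We assume that this has been done.} Then $\wt\phi\asymp\phi$ on $(0,\infty)$, and $\wt\phi$ also satisfies \eqref{e:H}.

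\section{Robust points of the range}\label{s:robust}

In this section $d=1$, and $\phi$ is a Bernstein function, not necessarily complete, which satisfies \eqref{e:H} with $\delta_1>1/2$. Put
$$
K(r)=\Phi(r)/r,\qquad N(r)=\Phi(r)/r^2,\qquad E_t=\overline{\{S_s:0\le s\le t\}},
$$
so that $\RR_t=W(E_t)$. By \eqref{e:H},
\begin{equation}\label{e:K}
c\lambda^{2\delta_1-1}\le K(\lambda r)/K(r)\le C\lambda^{2\delta_2-1},\qquad\lambda\ge1,\ r>0.
\end{equation}
Thus, as $r\to0$, $K(r)$ tends to $0$ and $N(r)$ tends to $\infty$, both at a power rate.

The process $X$ is recurrent, hits points and has local times $L^x_t$. Let $T_x$ be the hitting time of $x$, and let $u^q(x)=\frac1{2\pi}\int\frac{\cos\xi x}{q+\psi(\xi)}d\xi$. Then $\E e^{-qT_x}=u^q(x)/u^q(0)$. At an independent exponential time of rate $q$, $L^0$ is exponential with mean $u^q(0)$; see \cite{Be,MR}. Splitting the integrals at $1/|x|$ and $1/\rho$ gives
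\begin{equation}\label{e:u}
u^q(0)-u^q(x)\le A(x):=\frac1{2\pi}\int\frac{1-\cos\xi x}{\psi(\xi)}d\xi\asymp K(|x|),\qquad u^{1/\Phi(\rho)}(0)\asymp K(\rho).
\end{equation}
The Green function of $X$ killed at $0$ is $A(x)+A(y)-A(x-y)$. We also have $\P(S_t>s)\le Ct\phi(1/s)$ and, because $\delta_1>1/2$,
\begin{equation}\label{e:S}
\E\sqrt{S_{\Phi(r)}}\le Cr,\qquad \int\Big(1\wedge\frac s{r^2}\Big)\Big(1+\frac{\sqrt s}r\Big)\mu(ds)\le\frac C{\Phi(r)} .
\end{equation}

Let $\GG$ be the class of functions $g:\R\to\R$ with $|g(v)-g(v')|\le\eps|v-v'|^{1/2}$, where $\eps>0$ is fixed in Lemma \ref{l:cover}.

\begin{defn}
Let $E\subset\R$ be compact. A point $x$ is \emph{$r$-robust for $E$} if there is $v\in E$ with $W(v)=x$ such that $x\in(W+g)(E)$ for every $g\in\GG$ with $|g(v)|\le r$.
\end{defn}

This property is preserved when $E$ is enlarged. It is also invariant under shifts in space and under shifts and reflections of the time of $W$.

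\begin{lemma}\label{l:cover}
There exist $\eps,\Lambda_0>0$ with the following property. For every $r>0$ there is an event of probability at least $1/2$, determined by $(S_t,X_t)_{t\le\Lambda_0\Phi(r)}$, on which all points of $[-r,r]$ are $r$-robust for $E_{\Lambda_0\Phi(r)}$.
\end{lemma}

\begin{proof}
Let $\eta$ be the centered Gaussian process whose covariance is the Green function of $X$ killed at $0$, taken independent of $X$. Let $\varrho$ be the inverse local time at $0$. The Ray--Knight theorem of \cite{EKMRS} states that $(L^x_{\varrho(\ell)}+\frac12\eta_x^2)_x$ and $(\frac12(\eta_x+\sqrt{2\ell})^2)_x$ have the same finite dimensional distributions.

Since $\E(\eta_x-\eta_y)^2=2A(x-y)$, Dudley's bound and \eqref{e:K} give $B\ge1$ such that $\sup_{|x|\le r}|\eta_x|\le B\sqrt{K(r)}$ with probability at least $31/32$. Take $\ell=\frac92B^2K(r)$. Then for every finite $Y\subset[-r,r]$ we have $\min_YL_{\varrho(\ell)}\ge K(r)$ with probability at least $15/16$. Moreover,
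$$
\P(\varrho(\ell)>t)\le2\big(1-\E e^{-\varrho(\ell)/t}\big)\le2\ell/u^{1/t}(0).
$$
Hence there are $\Lambda,\Lambda'$, independent of $r$ and $Y$, such that $\tau(r):=\Lambda\Phi(r)$ satisfies
\begin{equation}\label{e:base}
\P\big(\min\nolimits_{y\in Y}L^y_{\tau(r)}\ge K(r),\ S_{\tau(r)}\le\Lambda'r^2\big)\ge3/4 .
\end{equation}

Let $b\ge2$ be an integer to be chosen, and put $\eps=1/(2b\sqrt{\Lambda'})$. Let $G_n(r)$ be the event that $S_{\tau(r)}\le\Lambda'r^2$ and
$$
\inf_{t\le\tau(r)}|X_t+g(S_t)|\le rb^{-n}\quad\text{for all $g\in\GG$ with $|g(0)|\le r$.}
$$
We prove by induction on $n$ that $\P(G_n(r))\ge1/2$ for all $r$. This is clear for $n=0$.

For the induction step let $r'=r/b$ and $Y=r'\Z\cap[-r,r]$. For $y\in Y$ perform successive \emph{trials at $y$}. In each trial we wait until $X$ hits $y$, and then run the process for time $\tau(r')$. The trial succeeds if $G_n(r')$ occurs for the increments of $(S,X)$ during the run. Let $\sigma_y$ be the end of the first successful trial.

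The runs are i.i.d., and each succeeds with probability at least $1/2$. The local time at $y$ collected during one run has $L^p$ norm at most $C_pK(r')$. By Minkowski's inequality, $\|L^y_{\sigma_y}\|_p\le C_p'K(r')$. Therefore
$$
\P\big(L^y_{\sigma_y}\ge K(r)\text{ for some }y\in Y\big)\le C_p''\,b^{1-p(2\delta_1-1)} .
$$
Fix $p$ with $p(2\delta_1-1)>1$, and then $b$ so large that this is at most $1/4$. By \eqref{e:base}, with probability at least $1/2$ we have $S_{\tau(r)}\le\Lambda'r^2$ and $\sigma_y\le\tau(r)$ for all $y\in Y$.

On this event, take $g\in\GG$ with $|g(0)|\le r$, and choose $y\in Y$ with $|y+g(0)|\le r'/2$. Let $T$ be the start of the successful run at $y$. Then $g'=y+g(S_T+\cdot)$ belongs to $\GG$, and $|g'(0)|\le r'/2+\eps\sqrt{\Lambda'}r=r'$. Success of the run gives $\inf_{t\le\tau(r)}|X_t+g(S_t)|\le r'b^{-n}$. So $G_{n+1}(r)$ occurs, and the induction is complete.

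The decreasing intersection $\bigcap_nG_n(3r)$ has probability at least $1/2$. On it, $0\in(W+g)(E_{\tau(3r)})$ for all $g\in\GG$ with $|g(0)|\le3r$. Let $|x|\le r$. Taking $g\equiv-x$ gives $v\in E_{\tau(3r)}$ with $W(v)=x$. If $g\in\GG$ and $|g(v)|\le r$, then $|g(0)-x|\le2r+3\eps\sqrt{\Lambda'}r\le3r$, so $x\in(W+g)(E_{\tau(3r)})$. Take $\Lambda_0=9\Lambda$.
\end{proof}

\begin{lemma}\label{l:oneside}
Let $r>0$, $t=\Phi(\rho)>0$, $s\ge0$, $m\ge1$ and $n\ge0$. Put $\Xi=r^{-1}\sup_{[0,r^2]}|W|$. Then
$$
\P\big(\Xi\ge n,\ \text{some $x\in[-mr,mr]$ is not $r$-robust for $s+E_t$}\big)\le Ce^{-n}m^2\Big(1+\frac{\sqrt s}r\Big)\frac{K(r)}{K(\rho)} .
$$
\end{lemma}

\begin{proof}
Since $\Xi$ has Gaussian tails, we may assume that $r<\rho$. For $y\in r\Z$ perform trials at $y$ as above, now with the duration $\tau=\Lambda_0\Phi(r)$ and the event of Lemma \ref{l:cover}. If $\sigma_y\le t/2$, then all points of $[y-r,y+r]$ are $r$-robust for $E_{t/2}$.

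The function $1-e^{-x}$ is subadditive, and the mean number of trials is at most $2$. Using \eqref{e:u}, \eqref{e:S} and the bound $K(|x|)\le C(1+|x|/r)K(r)$, we get
$$
c\,\P(\sigma_y>t/2)\le\E\big(1-e^{-\sigma_y/t}\big)\le C\,\frac{K(|y|)+\E K(|X_\tau|)}{K(\rho)}+\frac{2\tau}t\le C\Big(1+\frac{|y|}r\Big)\frac{K(r)}{K(\rho)} .
$$
Summing over $y$, for every $z\in\R$ we obtain
\begin{equation}\label{e:window}
\P\big(\text{some $x$ with $|x-z|\le mr$ is not $r$-robust for $E_{t/2}$}\big)\le Cm\Big(m+\frac{|z|}r\Big)\frac{K(r)}{K(\rho)} .
\end{equation}

Let $\theta=\inf\{t':S_{t'}>r^2\}$. Then $\E\theta\le C\Phi(r)$, and the compensation formula with \eqref{e:S} gives $\E\sqrt{S_\theta}\le Cr$. The event $\{\theta>t/2\}$ is independent of $W$ and has probability at most $C\Phi(r)/\Phi(\rho)\le CK(r)/K(\rho)$. On its complement, restart $S$ at $\theta$ and $W$ at $s+S_\theta\ge r^2$, and apply \eqref{e:window} with $z=-W(s+S_\theta)$. The lemma follows because
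$$
\E[\,|z|;\ \Xi\ge n\mid S\,]\le\sqrt{2(s+S_\theta)}\ \P(\Xi\ge n)^{1/2}.\qedhere
$$
\end{proof}

Let $U$ be uniform on $[0,1]$ and independent of $(S,W)$, and put $E=U+E_1$. For $k\ge0$, let $r_k=2^{-k/2}$ and let $\DD_k$ be the family of dyadic intervals $[i2^{-k},(i+1)2^{-k})$ which meet $E$. For $J\in\DD_k$ put $\Xi_J=1+r_k^{-1}\operatorname{osc}_JW$. Call $J$ \emph{exposed} if $U\in J$, or if some point within distance $r_k$ of $W(J)$ is not $r_k$-robust for $E$.

\begin{lemma}\label{l:count}
For all $k\ge0$ we have $\E\#\DD_k\le C2^k$ and
$$
\E\sum_{J\in\DD_k\ \mathrm{exposed}}\Xi_J^8\le CN(r_k).
$$
\end{lemma}

\begin{proof}
Write $r=r_k$. The interval containing $U$ contributes at most $C\le CN(r)$. Since $S$ has no drift, every other $J\in\DD_k$ is a.s.~entered by a jump of $U+S$ across its left endpoint. A jump of size $s$ crosses a point of $2^{-k}\Z$ with conditional probability $1\wedge s/r^2$, given $S$ and $W(U+\cdot)-W(U)$. Together with \eqref{e:S}, this gives the first bound.

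Extend $W(U+\cdot)-W(U)$ to a two-sided Brownian motion, and apply the compensation formula to the entering jump. Suppose that this jump has size $s$ and occurs at time $t$. Seen from its right endpoint, the time set is $(-s-E'_t)\cup E''_{1-t}$, where $E'$ and $E''$ are independent copies of the range of $S$. The Brownian motions on the two sides are independent.

Let $\Xi^-,\Xi^+$ be the variables of Lemma \ref{l:oneside} for the two sides, and let $n=\lfloor\Xi^-\vee\Xi^+\rfloor$. Then $\Xi_J\le2n+3$. If $J$ is exposed, some point of $[-(n+2)r,(n+2)r]$ fails to be $r$-robust for each of the two sides. Put $k(t)=K(\Phi^{-1}(t))$. By independence and Lemma \ref{l:oneside}, the remaining expectation is at most
$$
C\sum_{n\ge0}(n+2)^{12}e^{-n}\int_0^1\frac{K(r)^2\,dt}{k(t)k(1-t)}\int\Big(1\wedge\frac s{r^2}\Big)\Big(1+\frac{\sqrt s}r\Big)\mu(ds)\le C\frac{K(r)^2}{\Phi(r)}=CN(r).
$$
Here we used that $1/k(t)=\Phi^{-1}(t)/t$ is integrable at $0$.
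\end{proof}

\section{Proof of Theorem \ref{t:tails}}\label{s:tails}

We keep the assumptions and notation of Section \ref{s:robust}, and write $\|\cdot\|_{TV}$ for the total variation distance. The first lemma is known, cf.~\cite[Section V.4]{JS}.

\begin{lemma}\label{l:hell}
Let $P$ and $\wh P$ be laws of a random sequence. Let $P_i$ and $\wh P_i$ be the conditional laws of its $i$-th term given the previous ones, and put $H_i^2=\int(\sqrt{dP_i}-\sqrt{d\wh P_i})^2$. Then $\|P-\wh P\|_{TV}\le6\sqrt h$, where $h=E_P\sum_iH_i^2$.
\end{lemma}

\begin{proof}
Assume $h\le1$. Let $Y_n^2$ be the density of the absolutely continuous part of $\wh P$ with respect to $P$ on the first $n$ terms. Then $Y_n=Y_{n-1}(1+e_n)$, where $e_n$ has conditional mean $-H_n^2/2$ and conditional second moment at most $H_n^2$. Let $T$ be the first time $Y$ exceeds $2$. Doob's decomposition gives $E_P|Y_{n\wedge T}-1|\le2\sqrt h+h$. Finally, the distance on the first $n$ terms is $E_P(1-Y_n^2)^+\le2E_P|Y_{n\wedge T}-1|$.
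\end{proof}

\begin{prop}\label{p:TV}
Let $(S,\wh S)$ be a bivariate driftless subordinator. Suppose that its jumps $(s,\wh s)$ satisfy $\wh s=s$ when $s\ge1$, and $|\wh s-s|\le\omega_ks$ when $s\le2^{2-k}$, for all $k\ge0$. Let $\wh\RR$ be the range of $W\circ\wh S$ on $[0,1]$, and put $\II=\sum_k\omega_k^2N(r_k)$. Then
$$
\|\mathrm{Law}(\RR)-\mathrm{Law}(\wh\RR)\|_{TV}\le C\sqrt\II ,
$$
where $C$ depends only on $\phi$.
\end{prop}

\begin{proof}
We may assume that $\II$ is small. Then so is every $\omega_k$, because
\begin{equation}\label{e:om}
\omega_k^2\le C\II\,2^{-(1-\delta_2)k}.
\end{equation}
We work conditionally on $(S,\wh S,U)$ and average at the end.

\emph{Step 1: two Gaussian processes on the same time set.}
Define $h$ by $h(0)=0$ and the following rule. On the middle half of each gap of $E$ made by a jump $(s,\wh s)$ let $h'=1+2(\wh s-s)/s$, and elsewhere let $h'=1$. Then $h(U+S_t)=U+\wh S_t$ for $t\le1$. Put $\wh W=W\circ h$. The sets $W(E)-W(U)$ and $\wh W(E)-\wh W(U)$ have the laws of $\RR$ and $\wh\RR$. If $J\in\DD_k$ meets the middle half of a gap, then that gap has length at most $2^{2-k}$. Hence $|h'-1|\le2\omega_k$ on $J$.

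For a dyadic interval $J$, let $c_J(w)$ be the increment of $w$ over the left half of $J$ minus its increment over the right half, divided by $\sqrt{2|J|}$. Let $e_J$ be the tent function on $J$ of height $\sqrt{|J|/2}$, and let $\DD=\bigcup_k\DD_k$. On $E$, every continuous $w$ equals $w_0+\sum_{J\in\DD}c_J(w)e_J$, where $w_0$ is the linear interpolation of $w$ at the integers.

The variables $Z_J:=c_J(W)$ are i.i.d.~standard normal and independent of $W_0$. For $\wh W$, let $\ell_1,\ell_2$ be the increments of $h$ over the two halves of $J\in\DD_k$, and let $\wh\Delta_J$ be the increment of $\wh W$ over $J$. Gaussian conditioning gives
$$
c_J(\wh W)=m_J+\sigma_J\wh Z_J,\qquad m_J=\frac{\ell_1-\ell_2}{\ell_1+\ell_2}\,\frac{\wh\Delta_J}{\sqrt{2|J|}},\qquad\sigma_J^2=\frac{4\ell_1\ell_2}{(\ell_1+\ell_2)|J|},
$$
where the $\wh Z_J$ are i.i.d.~standard normal and independent of $\wh W_0$. Consequently
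\begin{equation}\label{e:ms}
|\sigma_J-1|\le C\omega_k,\qquad|m_J|\le C\omega_k|\wh\Delta_J|/r_k .
\end{equation}

\emph{Step 2: a common envelope.}
Fix $\eta\in(0,1)$ so small that every series $g=\sum_Jc_Je_J$ with $|c_J|\le4\eta$ belongs to $\GG$, and its terms of level at least $k$ sum to at most $r_k$ in absolute value. This is possible, since the terms of level $k$ sum to a function bounded by $C\eta r_k$ with Lipschitz constant at most $C\eta/r_k$.

Let $\theta_n(x)=\cos(\frac\pi2(x/\eta-n))$ for $|x-\eta n|\le\eta$, and $\theta_n(x)=0$ otherwise. Then $\sum_{n\in\Z}\theta_n^2=1$. Independently for each $J$, choose a \emph{label} $n_J$ equal to $n$ with probability $\theta_n(Z_J)^2$. In the second model, use $\wh Z_J$ instead. The labels have the same law in both models. Given the labels, the $Z_J$ (or the $\wh Z_J$) are independent with densities $\gamma_{n_J}$, where $\gamma_n(x)$ is proportional to $\theta_n(x)^2e^{-x^2/2}$.

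The observer is given all the labels and the function $w_0$, equal to $W_0$ or $\wh W_0$, on $[0,\lfloor\max E\rfloor+1]$. Let $\BB$ be the compact set of functions
$$
w_0+\sum_{J\in\DD}c_Je_J,\qquad|c_J-\eta n_J|\le2\eta .
$$
The difference of two members of $\BB$ lies in $\GG$. In the first model, $W$ agrees on $E$ with a member of $\BB$. In the second model the same holds for $\wh W$, unless $|m_J|+|\sigma_J-1||\wh Z_J|>\eta$ for some $J\in\DD$. By \eqref{e:ms}, Lemma \ref{l:count} and \eqref{e:om}, this exception has probability at most
\begin{equation}\label{e:fail}
C_p\sum_k2^k\omega_k^{2p}\le C\II
\end{equation}
for a sufficiently large $p$.

\emph{Step 3: the algorithm.}
We read coefficients level by level. Let $\BB_k$ consist of the members of $\BB$ which have the coefficients read at levels below $k$. Let
$$
C_k=\bigcap_{w\in\BB_k}w(E)
$$
be the set of points already known to be covered. Call $J\in\DD_k$ \emph{active} if $U\in J$, or if $w(E\cap J)\not\subset C_k$ for some $w\in\BB_k$. At level $k$ we read the coefficients of the active intervals, from left to right.

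The sets $\BB_k$ decrease and the sets $C_k$ increase, so all ancestors of an active interval are active. Hence
\begin{equation}\label{e:close}
|w-w'|\le r_k\ \text{ on }J,\qquad\text{for $w,w'\in\BB_k$ and active $J\in\DD_k$.}
\end{equation}
Let $w,w'\in\bigcap_k\BB_k$ and $v\in E$. If all intervals containing $v$ are active, then $w(v)=w'(v)$. Otherwise $w(v)\in C_k\subset w'(E)$ for some $k$. Thus $w(E)=w'(E)$, and also $w(U)=w'(U)$. So the range is the same function of the observed data in both models, except on the event in \eqref{e:fail}.

We claim that in the first model every active interval is exposed. Let $J\in\DD_k$ be active with $U\notin J$. Then some $x=w(v)$, with $w\in\BB_k$ and $v\in E\cap J$, is not in $C_k$. By \eqref{e:close}, $|x-W(v)|\le r_k$.

Suppose that $x$ were $r_k$-robust for $E$, with the corresponding time $v'\in E$. Since $W(v')=x\notin C_k$, the interval of $\DD_k$ containing $v'$ is active. By \eqref{e:close}, on $E$ every $w'\in\BB_k$ has the form $W+g$ with $g\in\GG$ and $|g(v')|\le r_k$. Robustness gives $x\in w'(E)$ for all $w'\in\BB_k$, so $x\in C_k$. This contradiction proves the claim.

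\emph{Step 4: comparison of the data.}
We apply Lemma \ref{l:hell} to the sequence of observations. The labels contribute nothing. The increments of $w_0$ over unit intervals are independent Gaussians. Their variances in the two models differ only on intervals of $\DD_0$, and there by at most $C\omega_0$. So they contribute at most $C\omega_0^2$ in expectation.

When the coefficient of $J\in\DD_k$ is read, its conditional density in the first model is $\gamma_n$, with $n=n_J$. In the second model it is $\sigma_J^{-1}\gamma_n((\cdot-m_J)/\sigma_J)$. Here $m_J$ is a function of earlier observations, since the ancestors of $J$ have been read.

The function $f=\sqrt{\gamma_n}$ is Lipschitz, is supported in $[\eta(n-1),\eta(n+1)]$, and satisfies $\|f'\|_2\le C(1+|n|)^2$. For the last bound, note that the normalizing constant of $\gamma_n$ is at least $c(1+|n|)^{-3}$ times the maximum of $e^{-x^2/2}$ on the support. Therefore
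$$
H_J=\big\|f-\sigma_J^{-1/2}f\big((\cdot-m_J)/\sigma_J\big)\big\|_2\le C\big(|m_J|+|\sigma_J-1|\big)(1+|n_J|)^3 .
$$
Along the observations of the first model we have $|n_J|\le C\Xi_J$, and $|m_J|\le C\omega_k\Xi_J$ by \eqref{e:ms}. So $H_J^2\le C\omega_k^2\Xi_J^8$. By Step 3 and Lemma \ref{l:count},
$$
\E\sum_{J\ \mathrm{active}}H_J^2\le C\sum_k\omega_k^2N(r_k)=C\II .
$$
Lemma \ref{l:hell} and \eqref{e:fail} finish the proof.
\end{proof}

\noindent\emph{Proof of Theorem \ref{t:tails}.}
Define $T(s)=\inf\{v>0:\wt\mu(v,\infty)\le\overline\mu(s)\}$. This map sends $\mu$ to $\wt\mu$. By \eqref{e:mu}, for $0\le x\le1/2$ we have
$$
\overline\mu(s(1+x))\le(1-cx)\overline\mu(s),\qquad\overline\mu(s(1-x))\ge(1+cx)\overline\mu(s).
$$
Hence, for large $k$ and $s\in[2^{-k-1},2^{-k}]$,
$$
|T(s)/s-1|\le C(f_{k-1}+f_k+f_{k+1}).
$$
Fix $s_0<1/2$ such that $|T(s)/s-1|\le1/2$ for $s<s_0$. For $\delta\le s_0$, let $T_\delta(s)=T(s)$ if $s<\delta$, and $T_\delta(s)=s$ otherwise.

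Apply Proposition \ref{p:TV} to the jumps $(s,T_\delta(s))$, where $s$ has intensity $\mu$. We can take $\omega_k\le C\sup f_l$, the supremum being over $l\ge\max(k,\log_2(1/\delta))-4$. The numbers $N(r_k)=2^k/\phi(2^k)$ grow geometrically, so
$$
\II\le C\sum_{l\ge\log_2(1/\delta)-4}f_l^2N(r_l)\longrightarrow0\qquad\text{as }\delta\to0 .
$$
The L\'evy measure of $\wh S$ differs from $\wt\mu$ by a finite measure. By \eqref{e:Sk}, the law of $\wh\RR$ is equivalent to that of $\wt\RR$ for every $\delta$. Since it converges in total variation to the law of $\RR$, we get $\mathrm{Law}(\RR)\ll\mathrm{Law}(\wt\RR)$.

For the converse, start from the subordinator with jumps $T_{s_0}(s)$. Its exponent is comparable to $\phi$, so it satisfies \eqref{e:H}. The corresponding range has a law equivalent to that of $\wt\RR$. Apply Proposition \ref{p:TV} to the jumps $(T_{s_0}(s),s)$ for $s<\delta$, and $(T_{s_0}(s),T_{s_0}(s))$ for $s\ge\delta$. Again $\II\to0$, and now the L\'evy measure of $\wh S$ differs from $\mu$ by a finite measure. Hence $\mathrm{Law}(\wt\RR)\ll\mathrm{Law}(\RR)$.\qed

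\section{Proof of Theorem \ref{t:main}(a)}\label{s:a}

In this section $d\ge1$, $\phi$ and $\wt\phi=\phi+\chi$ are comparable and satisfy \eqref{e:H}, and $\chi/\phi\to0$ at infinity. Put $v=1/(1+\psi)$. Let $\zeta$ be an independent exponential time of rate $1$. For a time interval $I$, let $\nu_I$ be the occupation measure of $X$ during $I$.

The first lemma is a law of large numbers of Kesten--Spitzer--Whitman type, cf.~\cite{LR}. We include a proof in the form that we need.

\begin{lemma}\label{l:sausage}
Suppose that $\int v(\xi)d\xi=\infty$. Then there is a Borel map from compact sets to measures which a.s.~sends $\RR$ to $\nu_{[0,1]}$ and $\wt\RR$ to $\wt\nu_{[0,1]}$.
\end{lemma}

\begin{proof}
Let $B$ be the closed ball of radius $\epsilon$ centered at $0$. Let $V$ be the volume of $\RR_t+B$ at an independent exponential time of rate $q$. Then $c_q:=q\E V$ is the $q$-capacity of $B$, that is,
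$$
1/c_q=\min_m\,(2\pi)^{-d}\int\frac{|\wh m(\xi)|^2}{q+\psi(\xi)}\,d\xi ,
$$
where $m$ ranges over probability measures on $B$; see \cite[Chapter II]{Be}. As $\epsilon\to0$, we have $1/c_q\to\infty$ by assumption. Since also $(q+\psi)/(1+\psi)\to1$ at infinity, $c_q/c_1\to1$. The strong Markov property gives $\E V^2\le2(\E V)^2$.

Let $0=t_0<t_1<\dots$ be a Poisson process of rate $q>1$. Write $\zeta=t_G$, where $G$ is independent and geometric with mean $q$. Let $V_i$ be the volume of the $\epsilon$-neighborhood of the path on $[t_{i-1},t_i]$. Then $\sum_{i\le G}V_i-|\RR_\zeta+B|$ is nonnegative and has mean $c_q-c_1=o(c_1)$. So overlaps are negligible.

Let $f$ be bounded and Lipschitz. By the Cauchy--Schwarz inequality,
$$
c_1^{-1}\int_{\RR_\zeta+B}f(x)\,dx-c_q^{-1}\sum_{i\le G}f(X_{t_{i-1}})V_i
$$
tends to $0$ in $L^1$ when $\epsilon\to0$ and then $q\to\infty$. Further, $\sum_{i\le G}f(X_{t_{i-1}})(V_i/c_q-t_i+t_{i-1})$ is a sum of martingale differences with second moment $O(1/q)$. Therefore $c_1^{-1}\int_{\RR_\zeta+B}f\to\nu_{[0,\zeta]}(f)$ in probability.

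Along a subsequence, this convergence holds a.s.~for a countable determining family of nonnegative $f$, for both processes. By Fubini's theorem it holds with $\zeta$ replaced by almost every $t$, and by monotonicity for every $t$. The required map is the weak limit, along this subsequence, of the uniform distributions on the $\epsilon$-neighborhoods of the set.
\end{proof}

Define $\NN_k$ by $1/\NN_k=2^{-kd}\int_{|\xi|\le2^k}v(\xi)d\xi$. The lower bound in \eqref{e:H} gives $\NN_{k+i}\ge c2^{\kappa i}\NN_k$ for any $\kappa<d\wedge2\delta_1$.

\begin{prop}\label{p:occ}
If $\sum_{k\ge0}\NN_k\,(\chi/\phi)(4^k)^2=\infty$, then the laws of $\nu_{[0,1]}$ and $\wt\nu_{[0,1]}$ are mutually singular.
\end{prop}

\begin{proof}
Let $\wh\nu$ be the Fourier transform of $\nu_{[0,\zeta]}$, and put $Z(\xi)=|\wh\nu(\xi)|^2/(2v(\xi))-\zeta$. Abbreviate $v=v(\xi)$, $v'=v(\xi')$ and $v_\pm=v(\xi'\pm\xi)$. Ordering the time variables, we find $\E[\zeta|\wh\nu(\xi)|^2]=4v+2v^2$ and
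$$
\E\big[|\wh\nu(\xi)|^2|\wh\nu(\xi')|^2\big]=8vv'+2(v+v')^2(v_++v_-).
$$
Since $\E\zeta^2=2$, it follows that
$$
\E[Z(\xi)Z(\xi')]=\frac{(v+v')^2}{2vv'}(v_++v_--2v')+\frac{(v+v')v'}v .
$$
If $|\xi'|\ge2|\xi|$, then $|v_++v_--2v'|\le Cv'|\xi|^2/|\xi'|^2$, because $\lambda\phi'\le\phi$ and $\lambda^2|\phi''|\le2\phi$. Also $v|\xi|^2/|\xi'|^2\le v'\le v$. So in this case the covariance is $O(v')$. If $|\xi|\asymp|\xi'|$, it is $O(v_++v_-+v')$.

Let $\langle\cdot\rangle_k$ denote the average over $2^k\le|\xi|<2^{k+1}$, and let $b$ be a bounded function. These estimates give $|\E\langle bZ\rangle_k\langle bZ\rangle_l|\le C/\NN_{k\vee l}$. By the geometric growth of $\NN_k$,
\begin{equation}\label{e:orth}
\E\Big(\sum_kw_k\langle bZ\rangle_k\Big)^2\le C\sum_kw_k^2/\NN_k .
\end{equation}
The same bound holds for $\wt X$.

Consider the statistic $Y_k=\langle|\wh\nu|^2/(2\wt v)\rangle_k$. For $\wt X$ it equals $\zeta+\langle\wt Z\rangle_k$. For $X$ it equals $(1+g_k)\zeta+\langle(v/\wt v)Z\rangle_k$, where
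$$
g_k=\langle v/\wt v-1\rangle_k\asymp(\chi/\phi)(4^k)\longrightarrow0 .
$$
Put $d_k=g_k-g_{k+1}$. Since $g_k=\sum_{l\ge k}d_l$, Young's inequality gives $\sum\NN_kg_k^2\le C\sum\NN_kd_k^2$. Hence the last series diverges.

Choose finite sets of indices on which $\Sigma_n:=\sum\NN_kd_k^2\ge2^n$. On these sets put $w_k=\NN_kd_k/\Sigma_n$, and let $Q_n=\sum w_k(Y_k-Y_{k+1})$. This is a quadratic form in the occupation measure. By \eqref{e:orth}, $Q_n(\nu_{[0,\zeta]})\to\lambda\zeta$ a.s., with $\lambda=1$ for $X$ and $\lambda=0$ for $\wt X$. Thus $Q_n(\nu_{[0,t]})\to\lambda t$ a.s.~for almost every $t$. Call such lengths $t$ good.

It remains to show that $1$ is good. For consecutive intervals $I_1,I_2,I_3$ of lengths $s_1,s_2,s_3$,
$$
Q_n(\nu_{I_1\cup I_2\cup I_3})-Q_n(\nu_{I_1\cup I_2})-Q_n(\nu_{I_2\cup I_3})+Q_n(\nu_{I_2})=2Q_n(\nu_{I_1},\nu_{I_3}).
$$
For almost every triple $(s_1,s_2,s_3)$ all four lengths on the left are good, so the right side tends to $0$ a.s. Transition densities are strictly positive, so the null sets of the law of $(\nu_{I_1},\nu_{I_3})$ do not depend on $s_2$. Hence, for almost every $(s_1,s_3)$, the right side tends to $0$ a.s.~for every $s_2>0$. Choose such $s_1,s_3$ and $s_2=1-s_1-s_3>0$ so that the last three lengths on the left are good. Then $Q_n(\nu_{[0,1]})\to\lambda$ a.s.
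\end{proof}

\noindent\emph{Proof of Theorem \ref{t:main}(a).}
Let $j_\chi=\wt j-j$. Then $(\sqrt{\wt j}-\sqrt j)^2\le j_\chi\wedge(j_\chi^2/j)$. By \eqref{e:mu} and the bound $j_\chi(r)\le Cr^{-d}\chi(r^{-2})$, condition \eqref{e:testa} implies \eqref{e:Sk}.

If $\delta_2<d/2$, then $\int v=\infty$ and $\NN_k\asymp\phi(4^k)$. So when \eqref{e:testa} fails, Proposition \ref{p:occ} and Lemma \ref{l:sausage} give singularity.\qed

\section{Proof of Theorem \ref{t:main}(b)}\label{s:b}

We return to $d=1$ and $\delta_1>1/2$. Condition \eqref{e:testb} implies the hypothesis of Theorem \ref{t:tails}, because $f_k\le C(\chi/\phi)(2^k)$. It remains to prove singularity when \eqref{e:testb} fails. Lemma \ref{l:sausage} is no longer available, so we use statistics of the boundary of the range.

Let $\zeta$ again be exponential of rate $1$. By Lemma \ref{l:oneside} with $s=n=0$ and $r\to0$, the origin is a.s.~an interior point of $\RR$. By time reversal, so is $X_1$. Hence $\P(\RR_{1+t}=\RR_1)\to1$ as $t\downarrow0$, and therefore $\mathrm{Law}(\RR)\ll\mathrm{Law}(\RR_\zeta)$. The same holds for $\wt X$. So it is enough to prove that $\RR_\zeta$ and $\wt\RR_\zeta$ have singular laws.

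Put $u=u^1$ and $a=u(0)-u$. The function $u$ is the mixture of Gaussian kernels with respect to the law of $S_\zeta$, and $\P(S_\zeta\le r^2)\le e\Phi(r)$. Therefore $a$ is increasing in $|z|$, and $D_i(z):=\sup_{|x|\ge|z|/2}|u^{(i)}(x)|$ satisfies
\begin{equation}\label{e:D}
D_i(z)\le CK(|z|)|z|^{-i}\quad(i=1,2),\qquad\int_{|z|\ge1}D_i(z)\,dz\le C\quad(i=0,1,2).
\end{equation}
As in \eqref{e:u}, $a(z)\asymp K(|z|\wedge1)$.

For a finite set $A$, let $I(A)$ be the minimum of the energy $\iint u(x-y)m(dx)m(dy)$ over signed measures $m$ of mass one on $A$. The minimizer is the equilibrium probability measure. Its potential is constant on $A$, and
$$
\E|\RR_\zeta-A|=\cp(A):=1/I(A).
$$
An \emph{$r$-pair} consists of two nonempty sets $A_1,A_2\subset[-r,r]$, each with at most three points. We associate with it
$$
T=|\RR_\zeta-A_1|-|\RR_\zeta-A_2|,\qquad\vt=I(A_2)-I(A_1).
$$

\begin{lemma}\label{l:cov}
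Let $\phi$ be a Bernstein function satisfying \eqref{e:H} with $\delta_1>1/2$. There are $\gamma\in\R$ and $\kappa,r_*,C>0$ such that, for every $r$-pair and every $r'$-pair with $r'\le r\le r_*$,
$$
|\E[TT']-\gamma\vt\vt'|\le C\big(r'K(r)+(|\vt|r'+|\vt'|r)\log(1/r)+r^\kappa|\vt\vt'|\big).
$$
The constants $\kappa,r_*,C$, and a bound on $|\gamma|$, depend only on $\phi(1)$ and the constants in \eqref{e:H}.
\end{lemma}

\begin{proof}
By inclusion--exclusion and Fubini's theorem,
$$
\E[TT']=-\int\Delta(z)\,dz,\qquad\Delta(z)=\sum_{i,j=1}^2(-1)^{i+j}\cp\big(A_i\cup(z+A_j')\big).
$$
Let $\Lambda\ge4$ be a large constant, and let $r_*=1/\Lambda$.

\emph{The region $|z|\le\Lambda r$.}
Take the equilibrium measure of $A_i\cup(z+A_1')$. Replace its part on $z+A_1'$ by the multiple of the equilibrium measure of $z+A_2'$ with the same mass. The energy increases by at most
$$
|\vt'|+2\sum_{x\in A_i}\operatorname{osc}_{|y|\le r'}u(z+y-x).
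$$
The same holds with $A_1'$ and $A_2'$ exchanged, and all these energies are at least $u(0)/6$. Since $u$ is unimodal, we obtain
$$
\int_{|z|\le\Lambda r}|\Delta(z)|\,dz\le C\big(r|\vt'|+r'K(r)\big).
$$

\emph{The region $|z|>\Lambda r$.}
By \eqref{e:D} and \eqref{e:K},
\begin{equation}\label{e:small}
\rho D_1\le CK(\rho),\quad\rho^2D_2\le CK(\rho)/\Lambda\quad(\rho=r,r'),\qquad rr'D_2\le CK(r').
\end{equation}
Fix $A=A_i$ and $A'=A_j'$, with equilibrium measures $m$ and $m'$. The measures of mass zero on $A$ form a Hilbert space $\HH$ under the energy norm, and they are orthogonal to $m$. Define $\HH'$ in the same way. For $\sigma\in\HH$,
\begin{equation}\label{e:dipole}
|\sigma(f)|\le C\,r\,K(r)^{-1/2}\,\|\sigma\|\,\sup\nolimits_{[-r,r]}|f'| .
\end{equation}
To see this, extend $f-f(0)$ from $[-r,r]$ to a function supported in $[-2r,2r]$ with the same Lipschitz constant. Then use Plancherel's identity and $1+\psi(\xi)\le C(1+r^2\xi^2)/\Phi(r)$.

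Put $[\sigma,\sigma']=\iint u(z+y-x)\sigma(dx)\sigma'(dy)$, and let $\epsilon_0$ be the unit mass at $0$. This form defines an operator $B:\HH'\to\HH$. It also defines vectors $v=[\cdot,m']$ and $v_0=[\cdot,\epsilon_0]$ in $\HH$, and $v'=[m,\cdot]$ and $v_0'=[\epsilon_0,\cdot]$ in $\HH'$. By \eqref{e:dipole},
$$
\|v\|+\|v_0\|\le\frac{CrD_1}{\sqrt{K(r)}},\qquad\|v-v_0\|\le\frac{Crr'D_2}{\sqrt{K(r)}},\qquad\|B\|\le\frac{Crr'D_2}{\sqrt{K(r)K(r')}}\le\frac12 ,
$$
and symmetrically for $v'$ and $v_0'$.

Minimize the energy over measures with mass $p$ on $A$ and mass $p'$ on $z+A'$. The minimum is
$$
I(A)p^2+I(A')p'^2+2[m,m']pp'-\Big\langle\binom{p'v}{pv'},\begin{pmatrix}1&B\\B^*&1\end{pmatrix}^{-1}\binom{p'v}{pv'}\Big\rangle=:sp^2+tp'^2+2bpp'.
$$
Expand the inverse in powers of $B$ and use \eqref{e:small}. Up to errors $O(rr'D_2)$,
$$
s=I(A)-\|v_0'\|^2,\qquad t=I(A')-\|v_0\|^2,\qquad b=[m,\epsilon_0]+[\epsilon_0,m']-u(z).
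$$
Here $\|v_0\|^2=O(rD_1)$ depends only on $A$ and $z$, and $\|v_0'\|^2=O(r'D_1)$ depends only on $A'$ and $z$. Thus
$$
(s,t,b)=p_0+e_i+e_j'+O(rr'D_2),\qquad p_0=(u(0),u(0),u(z)),
$$
where $e_i$ does not depend on $j$, $e_j'$ does not depend on $i$, and
$$
e_i=(I(A_i)-u(0),0,0)+O(rD_1),\qquad e_j'=(0,I(A_j')-u(0),0)+O(r'D_1).
$$
All these displacements are $O(K(r))$. When $\Lambda$ is large, this is a small multiple of $a(z)$.

Minimizing over $p+p'=1$ gives $\cp(A\cup(z+A'))=\Gamma(s,t,b)$, where
$$
\frac1{\Gamma(s,t,b)}=b+\frac{(s-b)(t-b)}{s+t-2b}.
$$
On a complex polydisc of radius $ca(z)$ about $p_0$, the function $\Gamma$ is analytic and $\Gamma-\Gamma(p_0)=O(a(z))$. So near $p_0$ its derivatives of order $n\ge1$ are $O(a(z)^{1-n})$. Moreover, $\partial_s\partial_t\Gamma$ vanishes when $b=0$.

Now write the mixed difference as a double integral of the Hessian of $\Gamma$. This gives
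$$
\Delta(z)=\vt\vt'\big(\partial_s\partial_t\Gamma(p_0)+O(R(z))\big)+O\Big(\frac{(|\vt|r'+|\vt'|r)D_1+rr'D_1^2}{a(z)}+rr'D_2\Big),
$$
where $R(z)=K(r)/K(|z|)^2$ for $|z|\le1$, and $R(z)=K(r)D_0+rD_1$ for $|z|>1$.

We integrate over $|z|>\Lambda r$, using \eqref{e:K} and \eqref{e:D}. The integral of $R$ is $O(r^\kappa)$ for some $\kappa>0$. The integral of $D_1/a$ is $O(\log(1/r))$, and that of $D_1^2/a+D_2$ is $O(K(r)/r)$. Finally, $\partial_s\partial_t\Gamma(p_0)$ is $O(1/K(|z|))$ for $|z|\le1$ and $O(u(z))$ for $|z|>1$. So it is integrable, and its integral over $|z|\le\Lambda r$ is $O(r^\kappa)$. The lemma follows with $\gamma=-\int_\R\partial_s\partial_t\Gamma(p_0)\,dz$.
\end{proof}

From now on let $\rho_k=2^{-k}$, and decrease $\kappa$ as needed. Consider a finite family of $\rho_k$-pairs with $k\ge n$, at most two for each $k$, together with real weights $w$. Note that
$$
r'K(r)=\big(\Phi(r)\Phi(r')N(r)/N(r')\big)^{1/2},\qquad r^2=\Phi(r)/N(r).
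$$
Since $N(\rho_k)$ grows geometrically, Lemma \ref{l:cov} and the Cauchy--Schwarz inequality give, for large $n$,
\begin{equation}\label{e:L2}
\E\Big(\sum wT\Big)^2\le\gamma\Big(\sum w\vt\Big)^2+C\sum w^2\Phi(\rho_k)+C2^{-\kappa n}\Big(\sum|w\vt|\Big)^2 .
\end{equation}

For a compact set $F$ put
$$
V_k(F)=|\{x\in F:x-\rho_k\notin F\}|,\qquad M_*(F)=\liminf_{k\to\infty}V_k(F)/K(\rho_k).
$$
The pair $(\{0,\rho_k\},\{0\})$ has $T=V_k(\RR_\zeta)$ and $\vt=a(\rho_k)/2\asymp K(\rho_k)$. Let $M_k=T/\vt$ for this pair. By \eqref{e:L2}, $\E(M_k-M_{k+1})^2\le C2^{-\kappa k}$. So $M_k$ converges a.s.~and in $L^2$ to a limit $M\asymp M_*(\RR_\zeta)$. This limit satisfies $\E M=u(0)^{-2}$ and $\E M^2\le C$.

\begin{lemma}\label{l:pos}
If, in addition, $\phi$ is a complete Bernstein function, then $M>0$ a.s.
\end{lemma}

\begin{proof}
We show that a configuration with $M=0$ can be modified, at bounded cost, into one in which $M$ is positive but arbitrarily small.

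Let $r\le1$ be a power of $2$. The process $r^{-1}X_{t\Phi(r)}$ has the Laplace exponent $\Phi(r)\phi(\cdot/r^2)$, which equals $1$ at $1$ and satisfies \eqref{e:H}. Apply the second moment inequality to its variable $M$. We find $c,\Lambda>0$, independent of $r$, such that
\begin{equation}\label{e:island}
\int_0^{\Lambda\Phi(r)}\P\big(M_*(\RR_t)>0,\ \RR_t\subset[-\Lambda r,\Lambda r]\big)\,dt\ge c\Phi(r).
\end{equation}
Let $H=\Lambda'r$, with $\Lambda'$ a large constant. Let $\tau$ be the first visit to $0$ after the first passage above $H/2$. Consider the event $\mathcal L$ that the following occur in succession.
\begin{itemize}
\item[(i)] Within time $\Phi(r)$, the process leaves $[-r,r]$ by a jump of size in $[H,H+r]$.
\item[(ii)] Within a further time $\Lambda\Phi(r)$, it leaves the $\Lambda r$-neighborhood of the landing point by a jump of size in $[-H-r,-H]$. The closure of the path between these two jumps, which we call the \emph{island}, has $M_*>0$.
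\item[(iii)] Within a further time $C\Phi(r)$ it hits $0$, without leaving $[-H/2,H/2]$.
\end{itemize}
By \eqref{e:mu}, \eqref{e:island} and the compensation formula, (i) and (ii) have probability bounded below. After (ii) the process is within $(\Lambda+2)r$ of $0$. By \eqref{e:u}, stage (iii) has probability at least $1/2$ if we choose first $C$ and then $\Lambda'$ large. So $\P(\mathcal L)\ge c$, uniformly in $r$. On $\mathcal L$ we have $\RR_\tau\subset[-2H,2H]$, the island lies strictly above $H/2$, and the rest of $\RR_\tau$ lies in $[-H/2,H/2]$.

Let $G_y$ be the Green function of $X$ killed at $y$. Then
$$
\P_x(T_0<T_y)=\frac{G_y(x,0)}{G_y(0,0)}\le\frac{G_y(x,x)}{G_y(0,0)}\le C\frac{K(|x-y|)}{K(|y|)} .
$$
Since $X_\tau=0$, the strong Markov property at $T_x$ gives, for large $k$,
$$
\E[V_k(\RR_\tau);\mathcal L]\le\int_{|x|\le2H}\P_x(T_0<T_{x-\rho_k})\,dx\le CK(\rho_k)/N(r).
$$
By the Fatou and Markov inequalities, for small $r$ we may add to $\mathcal L$ the requirement $M_*(\RR_\tau)\le N(r)^{-1/2}$ and still have $\E[e^{-\tau};\mathcal L]\ge c$.

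Let $\sigma_0=0$ and $\sigma_{i+1}=\inf\{t>\sigma_i:X_t>X_{\sigma_i}+r\}$. Define
\begin{align*}
\mathcal A_i&=\{M=0,\ \sigma_i<\zeta\le\sigma_{i+1}\},\\
\mathcal A_i'&=\{\sigma_i<\zeta,\ \max\RR_\zeta\le X_{\sigma_i}+2H,\ 0<M_*(\RR_\zeta)\le N(r)^{-1/2}\}.
\end{align*}
Insert at time $\sigma_i$ an independent copy of the loop $(X_t)_{t\le\tau}$, killed at rate $1$. By the strong Markov property, this preserves the law of the killed process.

Suppose that the original path is in $\mathcal A_i$, and that the loop is in $\mathcal L$ and survives. The island is then at a positive distance from the rest of the new range, so the new range has $M_*>0$. Since $V_k$ is subadditive and $V_k/K(\rho_k)\to0$ for the original range, the new range also has $M_*\le N(r)^{-1/2}$. Therefore $\P(\mathcal A_i')\ge c\P(\mathcal A_i)$.

At most $2\Lambda'+1$ of the events $\mathcal A_i'$ can occur together. Summing over $i$,
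$$
c\,\P(M=0)\le(2\Lambda'+1)\,\P\big(0<M_*(\RR_\zeta)\le N(r)^{-1/2}\big).
$$
The right side tends to $0$ as $r\to0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{t:main}(b).}
Assume that \eqref{e:testb} fails. We construct pairs of sets whose capacities are equal for $\wt X$ but sufficiently different for $X$. Put
$$
\wt\varrho(A)=\wt u(0)-\wt I(A)=\max_m\iint\wt a(x-y)m(dx)m(dy),
$$
where $m$ ranges over probability measures on $A$. Define $\varrho(A)$ in the same way. Note that $\wt\varrho(\{0,z\})=\wt a(z)/2$.

Give the points $0,\eta x,x$ the masses $\frac14,\frac14,\frac12$. For $x\le1$, \eqref{e:K} and \eqref{e:D} give
\begin{align*}
\wt\varrho(\{0,\eta x,x\})&\ge\tfrac12\wt a(x)+\tfrac18\wt a(\eta x)-\tfrac14\big(\wt a(x)-\wt a(x-\eta x)\big)\\
&\ge\tfrac12\wt a(x)+(c\eta^{2\delta_2-1}-C\eta)K(x).
\end{align*}
Fix $\eta$ so small that the last coefficient is positive. By \eqref{e:D}, there is $\lambda<1$ such that $\wt\varrho(\{0,\eta\lambda z,\lambda z\})\ge\wt a(z)/2$ for all $z\in(0,1]$. By continuity, for each such $z$ there is $x\in(0,\lambda z]$ for which the pair
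$$
A_1=\{0,z\},\qquad A_2=\{0,\eta x,x\}
$$
has $\wt\vt=0$. Let $\vt(z)$ be the value of $\vt$ for this pair and the process $X$.

Put $g=a/\wt a-1$ and $G(z)=\sup_{0<y\le z}g(y)$. We have
$$
a(z)-\wt a(z)=\frac1{2\pi}\int\frac{(1-\cos\xi z)\,\chi(\xi^2)}{(1+\psi(\xi))(1+\wt\psi(\xi))}\,d\xi .
$$
Hence $g(z)\ge c(\chi/\phi)(z^{-2})$ for $z\le1$, and $G(0+)=0$. The failure of \eqref{e:testb} therefore gives $\sum_kG(\rho_k)^2N(\rho_k)=\infty$.

All distances in $A_2$ are at most $\lambda z$, so $\varrho(A_2)\le(1+G(\lambda z))\wt a(z)/2$. It follows that
$$
\vt(z)=\tfrac12a(z)-\varrho(A_2)\ge\tfrac12\wt a(z)\big(g(z)-G(\lambda z)\big).
$$
Let $d_k$ be the supremum of $\vt(z)^+$ over $\rho_{k+1}<z\le\rho_k$. The last inequality gives
$$
G(z)\le G(\lambda z)+C\sum_{l\ge k}d_l/K(\rho_l),\qquad z\le\rho_k .
$$
Iterating, we get $G(\rho_k)\le C\sum_{l\ge k}(l-k+1)d_l/K(\rho_l)$. Since $N(\rho_k)$ grows geometrically and $N/K^2=1/\Phi$, Young's inequality yields
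$$
\infty=\sum_kG(\rho_k)^2N(\rho_k)\le C\sum_kd_k^2/\Phi(\rho_k).
$$

For each $k$ with $d_k>0$ choose one of the above $\rho_k$-pairs with $\vt_k\ge d_k/2$, and let $T_k$ be its statistic. For each $n$, choose a finite set of such indices $k\ge n$ on which $\Sigma_n:=\sum\vt_k^2/\Phi(\rho_k)\ge n$. On this set put $w_k=\vt_k/(\Phi(\rho_k)\Sigma_n)$, and let $Q_n=\sum w_kT_k$. Then $Q_n$ is a function of the range, and
$$
\sum w_k\vt_k=1,\qquad\sum w_k^2\Phi(\rho_k)\le1/n .
$$
For $\wt X$ we have $\wt\vt_k=0$ for all $k$, so \eqref{e:L2} gives $Q_n(\wt\RR_\zeta)\to0$ in $L^2$. For $X$, apply \eqref{e:L2} to $Q_n-M_n$. This gives $Q_n(\RR_\zeta)\to M$ in $L^2$. Both limits hold a.s.~along a subsequence, and $M>0$ a.s.~by Lemma \ref{l:pos}. Hence the two laws are mutually singular.\qed

\section{Proof of Theorem \ref{t:stable}}

Here $\phi(\lambda)$ is a multiple of $\lambda^{\alpha/2}$, and $\chi(\lambda)\asymp\lambda^{\beta/2}$ at infinity. If $\alpha<d$, then Theorem \ref{t:main}(a) applies, and \eqref{e:testa} holds exactly when $\beta<\alpha/2$. If $\alpha>d$, then $d=1$ and Theorem \ref{t:main}(b) applies. Condition \eqref{e:testb} holds exactly when $\beta<3\alpha/2-1$.

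It remains to consider $\alpha=d=1$. If $\beta<1/2$, then \eqref{e:Sk} holds. For $\beta\ge1/2$, note that $\int v=\infty$ and $\NN_k\asymp2^k/k$ for $k\ge1$. The series in Proposition \ref{p:occ} is comparable to $\sum_k2^{(2\beta-1)k}/k$, which diverges. By Lemma \ref{l:sausage}, the laws of the ranges are mutually singular.\qed

\end{document}
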